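\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\Bad}{\operatorname{Bad}}

\title{On the equilibrium states and multifractal spectra of amenable group actions with specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any nontrivial subshift with specification over a countably infinite amenable group $G$. We prove that Bowen's uniqueness theorem holds for the locally constant potentials on $X$ if and only if $G$ is locally virtually cyclic. For all other groups, locally constant potentials with any given number of coexisting phases are dense in $C(X)$. The proof is a Pirogov--Sinai theory that needs no cluster expansion and no Markov property. As applications we answer two questions of Ren, Tian and Zhou in multifractal analysis. The entropy spectrum of a Bowen potential is $C^1$ for every expansive action with specification. On subshifts, we determine the groups for which the spectra are analytic and those for which all level sets carry ergodic measures of full entropy.
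\end{abstract}

\section{Introduction}

Throughout, $(X,G)$ denotes a continuous action of a countably infinite amenable group $G$ on a compact metric space $(X,\rho)$. We write $M(X,G)$ for the space of invariant probability measures, $D$ for a metric inducing its weak$^*$ topology, and $h_\mu$ for the entropy of $\mu$. The pressure of $\varphi\in C(X)$ is $P(\varphi)=\sup_\mu(h_\mu+\int\varphi\,d\mu)$, and a measure attaining the supremum is an \emph{equilibrium state}.

Bowen \cite{Bow} proved that an expansive homeomorphism with specification has exactly one equilibrium state for each potential of bounded distortion. For subshifts and H\"older potentials the pressure is moreover real analytic \cite{Cli}. Much of the multifractal analysis of $\mathbb Z$-actions rests on these facts. For amenable group actions with specification, Ren, Tian and Zhou \cite{RTZ} computed the entropy of saturated sets and level sets by a method that avoids equilibrium states. They raised three questions. Are equilibrium states unique? Is the spectrum of level sets smooth? Does a level set carry an ergodic measure of full entropy?

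Particular counterexamples to uniqueness are known. They include the Ising model, which has a phase transition on every Cayley graph of superlinear growth \cite{DGRSY}, and the $\mathbb Z^d$-subshifts of Burton and Steif \cite{BS}. The problem is therefore to decide for which groups and which systems Bowen's theorem survives. We show that for subshifts the answer depends on the group alone.

A subshift is \emph{nontrivial} if it has more than one point. A group is \emph{locally virtually cyclic} if each finitely generated subgroup is finite or contains $\mathbb Z$ with finite index.

\begin{theorem}\label{main1}
Let $X$ be a nontrivial $G$-subshift with the specification property.
\begin{enumerate}
\item If $G$ is locally virtually cyclic, every locally constant function on $X$ has a unique equilibrium state.
\item Otherwise, for every $k$, the locally constant functions with at least $k$ ergodic equilibrium states are dense in $C(X)$.
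\end{enumerate}
\end{theorem}

Part (1) reduces to the case $G=\mathbb Z$, so the content lies in part (2). For finitely generated groups we can also prescribe the phases. Call two measures \emph{$\eps$-close} if $D(\mu,\nu)<\eps$ and $|h_\mu-h_\nu|<\eps$.

\begin{theorem}\label{main2}
Let $G$ be finitely generated and not virtually cyclic, and let $X$ be a nontrivial $G$-subshift with the specification property. Given ergodic measures $\nu_1,\dots,\nu_k$ and $\eps>0$, there is a locally constant $\varphi$ such that each $\nu_j$ is $\eps$-close to an ergodic equilibrium state of $\varphi$, and each ergodic equilibrium state of $\varphi$ is $\eps$-close to some $\nu_j$.
\end{theorem}

\noindent\emph{Remark 1.1:} For merely continuous potentials, results of this kind follow from convexity \cite{Isr,Sok,IP}. They hold for $\mathbb Z$ too, so they cannot produce potentials of finite range.

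\medskip
\noindent\emph{Remark 1.2:} Our induction on contours, with a truncation and a fixed point, is modelled on Pirogov--Sinai theory \cite{PS,Zah}. The versions of that theory known to us start from phases that are explicit or admit a convergent expansion; see \cite{BKL,LMP,CHP,DR}. Here $X$ need not be of finite type, and nothing is known about correlations inside a phase. We replace the expansion by surface-order bounds derived from the infimum rule for entropy (Lemmas \ref{insert} and \ref{surface}). The geometric input is the cutset bound of Easo, Severo and Tassion \cite{EST}.

\subsection{Applications to multifractal analysis}

For $\varphi\in C(X)$ let $I_\varphi=[\alpha_-,\alpha_+]$ be the set of values of $\int\varphi\,d\mu$ for $\mu\in M(X,G)$, and put
\[
\cH_\varphi(\alpha)=\sup\Big\{h_\mu \;\Big|\; \mu\in M(X,G),\ \int\varphi\,d\mu=\alpha\Big\}.
\]
Let $\mathcal F=\{F_n\}$ be a F{\o}lner sequence with $|F_n|/\log n\to\infty$. For expansive actions with specification, \cite[Theorems 1.3 and 3.3]{RTZ} identify $\cH_\varphi(\alpha)$ with the Bowen entropy of the level set
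\[
X(\varphi,\alpha,\mathcal F)=\Big\{x \;\Big|\; \frac1{|F_n|}\sum_{g\in F_n}\varphi(gx)\to\alpha\Big\}.
\]
Spectra of general continuous functions can be very irregular \cite{HLT}. We therefore assume the Bowen property of Section 3, which all locally constant functions on subshifts have.

\begin{theorem}\label{main3}
Suppose $(X,G)$ has the specification property.
\begin{enumerate}
\item If the action is expansive, $\varphi$ has the Bowen property and $\alpha_-<\alpha_+$, then $\cH_\varphi$ is $C^1$ on $(\alpha_-,\alpha_+)$ and $\cH_\varphi'(\alpha)\to\mp\infty$ as $\alpha\to\alpha_\pm$.
\item If $X$ is a nontrivial subshift, then $\cH_\varphi$ is real analytic on $(\alpha_-,\alpha_+)$ for all locally constant $\varphi$ if and only if $G$ is locally virtually cyclic.
\end{enumerate}
\end{theorem}

Say that $\alpha\in I_\varphi$ is \emph{ergodically attained} if some ergodic $\mu$ has $\int\varphi\,d\mu=\alpha$ and $h_\mu=\cH_\varphi(\alpha)$. This is necessary for $X(\varphi,\alpha,\mathcal F)$ to carry an ergodic measure of full entropy, and it is sufficient when $\mathcal F$ is tempered. The dividing line for this property is a different one.

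\begin{theorem}\label{main4}
Let $X$ be a nontrivial $G$-subshift with the specification property. If $G$ is virtually cyclic or is not finitely generated, then every level of every locally constant function is ergodically attained. For any other $G$, some locally constant function has an open interval of levels none of which is ergodically attained.
\end{theorem}

\noindent\emph{Remark 1.3:} Theorem \ref{main3}(1) covers the algebraic actions considered in \cite{RTZ}. Our coexistence results are proved only for subshifts, and we leave their extension to connected spaces open.

\medskip
Section 2 collects the tools. Section 3 establishes a Gibbs property and proves Theorem \ref{main3}(1). We construct the potential in Section 4 and prove coexistence in Section 5. Section 6 completes the proofs of the four theorems, and the Appendix treats virtually cyclic groups.

\section{Preliminaries}

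\subsection{Boundaries and specification}

The letter $S$ always denotes a finite symmetric subset of $G$ containing $e$. Join $g$ to $sg$ for $s\in S\setminus\{e\}$. Right translations are automorphisms of this graph, and $S^rg$ is the ball of radius $r$ about $g$. The edge boundary of $V\subset G$ is
\[
\partial V=\{(g,s)\in V\times S\mid sg\notin V\}.
\]
For finite sets we have $|SV\setminus V|\le|\partial V|$, $|\partial(SV)|\le|S||\partial V|$, $|\partial(V\setminus V')|\le|\partial V|+|\partial V'|$ and
\begin{equation}\label{submod}
|\partial(V\cup V')|+|\partial(V\cap V')|\le|\partial V|+|\partial V'|.
\end{equation}
A F{\o}lner sequence $\{F_n\}$ satisfies $|\partial F_n|=o(|F_n|)$ for every $S$. We put $\rho_V(x,y)=\max_{g\in V}\rho(gx,gy)$ and $\varphi(V,x)=\sum_{g\in V}\varphi(gx)$.

Following \cite{CL,RTZ}, the action has the \emph{specification property} if for each $\eps>0$ there is $S$ with the following property. Whenever finite sets $V_1,\dots,V_m$ satisfy $SV_i\cap V_j=\emptyset$ for $i\ne j$, and $x_1,\dots,x_m\in X$, some $y$ has $\rho_{V_i}(x_i,y)\le\eps$ for all $i$.

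On a subshift $X\subset A^G$, with $A$ finite, the action is $(gx)(g')=x(g'g)$. Here specification is strong irreducibility: for some $S$, called a \emph{gap set}, admissible patterns on pairwise disjoint and non-adjacent sets extend to a common point of $X$. By compactness the sets, and their number, may be infinite.

\subsection{Entropy and partition functions}

For expansive actions $h_\mu$ is finite and upper semicontinuous, and the ergodic components of an equilibrium state are equilibrium states. For these facts and the variational principle see \cite{MO,RTZ}.

Suppose $X\subset A^G$ and $\varphi$ is \emph{one-site}, that is, it depends only on $x(e)$. This can be arranged for finitely many locally constant functions by a higher block recoding. The \emph{weight} of a pattern $u$ on a finite set $V$ is $e^{\varphi(u)}$, where $\varphi(u)=\sum_{g\in V}\varphi(u(g))$. For $Y\subset X$, let $Z(V,Y)$ be the total weight of $Y|_V$. If $Y$ is a subshift, its pressure is $\lim_n|F_n|^{-1}\log Z(F_n,Y)$. We use three standard facts, in which $H$ is Shannon entropy.
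\begin{itemize}
\item The infimum rule \cite{DFR}: $h_\mu=\inf_V H_\mu(x|_V)/|V|$, over nonempty finite $V$.
\item A random pattern $\xi\in Y|_V$ satisfies $H(\xi)+\bE\varphi(\xi)\le\log Z(V,Y)$.
\item If each pattern in one family becomes a pattern in a second family after a change within a fixed set of $m$ sites, then the total weight of the first family is at most $(|A|e^{2\|\varphi\|})^m$ times that of the second.
\end{itemize}

The next lemma turns a surface-order lower bound into an upper bound, for sets of any shape.

\begin{lemma}\label{insert}
Let $f$ be a right-invariant real function on the finite subsets of $G$, and let $a\ge0$. Suppose that
\begin{enumerate}
\item $f(V)\ge-a|\partial V|$ for all $V$;
\item $f(V\cup V')\ge f(V)+f(V')-a|\partial V|$ whenever $SV\cap V'=\emptyset$;
\item $f(V)\le a|F_n\setminus V|+o(|F_n|)$ uniformly in $V\subset F_n$.
\end{enumerate}
Then $f(V)\le(|S|+2)a|\partial V|$ for all nonempty $V$.
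\end{lemma}

\begin{proof}
Take a maximal family of disjoint translates $SVg_1,\dots,SVg_m$ inside $F_n$. Then $m\ge(1-o(1))|F_n|/|SV|^2$. Put $V'=F_n\setminus\bigcup_iSVg_i$ and $V''=V'\cup\bigcup_iVg_i$. By (1) and (2),
\[
f(V'')\ge-a|\partial F_n|-am|S||\partial V|+m\big(f(V)-a|\partial V|\big).
\]
By (3), $f(V'')\le am|\partial V|+o(|F_n|)$. Divide by $m$ and let $n\to\infty$.
\end{proof}

Let $X$ have gap set $S$, and take $f(V)=\log Z(V,X)-P(\varphi)|V|$. Then (1) follows from the infimum rule, (2) from specification, and (3) from the formula for the pressure. Hence
\begin{equation}\label{free}
Z(V,X)\le e^{P(\varphi)|V|+C|\partial V|}\quad\text{for all finite }V.
\end{equation}

Our subshifts need not be of finite type, so we use the following substitute for the Lanford--Ruelle theorem. A similar differentiation argument appears in \cite{PfS}.

\begin{lemma}\label{compare}
Let $Y$ be a subshift, $\varphi$ a one-site function, and $E$ an event determined by the coordinates in a finite set $V$. For finite $\Lambda\supset V$, give $Y|_\Lambda$ the distribution proportional to weight. Suppose that, for every $\Lambda$, the conditional probability of $E$ given any pattern on $\Lambda\setminus V$ is at most $q$. Then $\mu(E)\le q$ for every equilibrium state $\mu$ of $\varphi$ on $Y$.
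\end{lemma}

\begin{proof}
Let $N(u)$ count the translates of $E$ that occur in $u\in Y|_{F_n}$, and put $Z_t=\sum_ue^{\varphi(u)+tN(u)}$ for $t\ge0$. The coordinates in a translate of $V$ affect at most $|V|^2$ terms of $N$. So, under the tilted weights, each translate of $E$ has probability at most $qe^{t|V|^2}$. Thus $\frac{d}{dt}\log Z_t\le qe^{t|V|^2}|F_n|$. With pressures taken on $Y$, this gives
\[
P(\varphi)+t\mu(E)\le P(\varphi+t1_E)\le P(\varphi)+tqe^{t|V|^2}.
\]
Let $t\downarrow0$.
\end{proof}

\subsection{Cutsets and F{\o}lner sets}

In this subsection $S$ generates $G$. A finite set is \emph{solid} if its complement has no finite component. Let $\cW$ be the family of nonempty connected solid sets. The \emph{holes} of a finite connected set $U$ are the finite components of its complement, and its \emph{filling} is the union of $U$ and its holes. The filling and each hole belong to $\cW$. The \emph{inner boundary} of a set consists of its sites that are adjacent to its complement.

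If $e\in W\in\cW$, then $\partial W$ is a minimal edge cutset between $e$ and infinity, and it determines $W$. If $G$ is not virtually cyclic, its Cayley graph has superlinear growth, so its percolation threshold is less than $1$ \cite{DGRSY}. By \cite{EST}, there is then a constant $K$ such that at most $K^n$ minimal edge cutsets of size $n$ separate $e$ from infinity.

\begin{lemma}\label{cutsets}
If $G$ is not virtually cyclic, then $\sum_{e\in W\in\cW}|W|^4e^{-\tau|\partial W|}\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $W\in\cW$ and $|\partial W|=n$. The stabilizer of $W$ under right translation acts freely on $\partial W$, so it has order at most $n$. Hence the sets $Ww^{-1}$, $w\in W$, include at least $|W|/n$ distinct sets containing $e$. Thus $|W|\le nK^n$, and the sum is at most $\sum_{n\ge1}n^4K^{5n}e^{-\tau n}$.
\end{proof}

The following is an edge-boundary version of a lemma of Petridis \cite{Pet}.

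\begin{lemma}\label{petridis}
For all $\kappa>0$ and $r\ge1$ there is a finite connected set $\Delta\supset S^r$ such that $|\partial(\Delta B)|\le\kappa|\Delta B|$ for every finite $B\subset G$.
\end{lemma}

\begin{proof}
Assume $\kappa|S^r|<1$. Inside a F{\o}lner set with boundary ratio at most $\kappa$, choose a nonempty $\Delta$ minimizing $\kappa'=|\partial\Delta|/|\Delta|$. Each component of $\Delta$ is also a minimizer, so we may take $\Delta$ connected. If $|\partial U|\le\kappa'|U|$, then \eqref{submod} and minimality give
\[
|\partial(U\cup\Delta g)|\le\kappa'\big(|U|+|\Delta|-|U\cap\Delta g|\big)=\kappa'|U\cup\Delta g|.
\]
The inequality follows by induction on $|B|$. At most $|S^r||\partial\Delta|<|\Delta|$ sites $g\in\Delta$ have $S^rg\not\subset\Delta$. So a right translate of $\Delta$ contains $S^r$.
\end{proof}

\section{Gibbs property}

We say that $\varphi\in C(X)$ has the \emph{Bowen property} if there are $\delta>0$, $C$ and $S$ such that, for all finite $V$,
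\[
\rho_V(x,y)\le\delta\ \Longrightarrow\ |\varphi(V,x)-\varphi(V,y)|\le C|\partial V|.
\]
For intervals in $\mathbb Z$ this is Bowen's condition. Lipschitz functions of finitely many coordinates on the principal algebraic action $X_f$ have this property when $f$ is invertible in $\ell^1(G)$. Indeed, lift $x-y$ on $V$ to a small real function $u$ and extend it by zero. Its convolution with $f$ is bounded and supported near $\partial V$, so $\|u\|_1\le C|\partial V|$.

Write $B_V(a,r)=\{x\mid\rho_V(x,a)\le r\}$. For $\mathbb Z^d$-subshifts and cubes $V$, Pfister and Sullivan \cite{PfS} proved the next estimate with error $o(|V|)$.

\begin{theorem}\label{gibbs}
Let $(X,G)$ be expansive with specification, and let $\varphi$ have the Bowen property. For each small $r>0$ there are $C$ and $S$ such that, for every equilibrium state $\mu$, every nonempty finite $V$ and all $a,b\in X$,
\[
0<\mu(B_V(a,r))\,e^{-\varphi(V,a)}\le e^{C|\partial V|}\,\mu(B_V(b,r))\,e^{-\varphi(V,b)}.
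\]
\end{theorem}

\begin{proof}
Let $r\le\delta$, let $2r$ be less than an expansive constant, and put $\eps=r/4$. Take $S$ large enough for the Bowen property, for specification at scale $\eps$, and for the implication $\rho_S(x,y)\le2r\Rightarrow\rho(x,y)<\eps$. Partition $X$ into $N$ cells of diameter less than $\eps$. We may assume that $\mu$ is ergodic and $e\in V$. Put
\[
p=\mu\{x\mid\rho_V(x,a)<\eps\},\qquad q=\mu(B_V(b,r)).
\]
We first show that
\begin{equation}\label{harnack}
p\,e^{-\varphi(V,a)}\le e^{C|\partial V|}\,q\,e^{-\varphi(V,b)}.
\end{equation}

There are $(F_n,5\eps)$-separated sets $\Xi_n$ with $\log|\Xi_n|\ge(h_\mu-o(1))|F_n|$ whose empirical measures along $F_n$ converge uniformly to $\mu$. For each $h^*<h_\mu$, \cite[Proposition 3.7]{RTZ} gives such sets with $e^{h^*|F_n|}$ points at some scale $\eps^*$. Expansiveness lets us pass to the scale $5\eps$ at a cost $e^{o(|F_n|)}$, and then we diagonalize. Let $\Xi_n'$ be a maximal $(F_n,\eps)$-separated subset of $X$.

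Suppose $p>0$. Put $L=|SV|^2$, fix $0<\theta<p/L$, and let $m=\lfloor\theta|F_n|\rfloor$. For $x\in\Xi_n$, consider the tuples $(g_1,\dots,g_m)$ such that $\rho_V(g_ix,a)<\eps$ and the sets $SVg_i$ are disjoint subsets of $F_n$. There are at least $((p-L\theta-o(1))|F_n|)^m$ of them. Put $R=F_n\setminus\bigcup_iSVg_i$. By specification and the maximality of $\Xi_n'$, we can assign to $x$ and the tuple a point $z\in\Xi_n'$ with
\[
\rho_R(z,x)\le2\eps,\qquad\rho_V(g_iz,b)\le2\eps\quad(1\le i\le m).
\]
The Bowen property, applied to $R$ and to the sets $Vg_i$, gives
\[
\varphi(F_n,z)\ge\varphi(F_n,x)+m\big(\varphi(V,b)-\varphi(V,a)-C|\partial V|\big)-o(|F_n|).
\]

We bound the number of preimages of $z$. If $\rho_V(gz,b)\le2\eps$ and $Vg\subset R$, then $gx\in B_V(b,r)$. So at most $(q+L\theta+o(1))|F_n|$ sites $g\in F_n$ satisfy $\rho_V(gz,b)\le2\eps$, and every $g_i$ is among them. Given $z$ and the tuple, the point $x\in\Xi_n$ is determined by the cells containing $gx$ for $g\in\bigcup_i(SV\setminus V)g_i$. This leaves at most $N^{m|\partial V|}$ possibilities. Therefore, with a larger $C$,
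\[
\sum_{z\in\Xi_n'}e^{\varphi(F_n,z)}\ge e^{(P(\varphi)-o(1))|F_n|}\Big(\frac{p-L\theta}{q+L\theta}\,e^{\varphi(V,b)-\varphi(V,a)-C|\partial V|}\Big)^m.
\]
The left side is at most $e^{(P(\varphi)+o(1))|F_n|}$, so the expression in brackets is at most $1$. Letting $\theta\to0$ gives \eqref{harnack}.

Finally, sort the points $x\in B_V(a,r)$ by the cells containing $gx$ for $g$ in the inner boundary of $V$. This gives at most $N^{|\partial V|}$ sets of $\rho_V$-diameter less than $\eps$. Apply \eqref{harnack} at one point of each set and use the Bowen property. This proves the second inequality. Some ball has positive measure, so all of them do.
\end{proof}

In particular, all these equilibrium states have full support. The following consequence extends the strict convexity theorem of Griffiths and Ruelle \cite{GR}.

\begin{corollary}\label{strict}
If two functions $\varphi,\psi$ with the Bowen property share an equilibrium state, then $\int(\varphi-\psi)\,d\nu$ is the same for all $\nu\in M(X,G)$.
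\end{corollary}

\begin{proof}
Theorem \ref{gibbs} gives $|(\varphi-\psi)(V,a)-(\varphi-\psi)(V,b)|\le C|\partial V|$. Take $V=F_n$ and integrate in $a$ and $b$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main3}(1):} The function $\cH_\varphi$ is concave and continuous, and the supremum defining it is attained. If $-\beta$ is a supergradient at $\alpha$, then any measure attaining $\cH_\varphi(\alpha)$ is an equilibrium state of $\beta\varphi$. By Corollary \ref{strict}, each $\alpha$ has at most one supergradient. Hence $\cH_\varphi$ is $C^1$ in the interior. At an endpoint the supergradients form a half-line or the empty set. So there are none, and the slope is infinite. \hfill$\square$

\section{Construction of the potential}

In Sections 4 and 5, $G$ is finitely generated and not virtually cyclic, and $X\subset A^G$ is a nontrivial subshift with specification. We prove the following.

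\begin{theorem}\label{coex}
Let $\psi_1,\dots,\psi_k$ be locally constant with $P(\psi_j)=0$, and let $0<\eps<1/2$. There are locally constant functions $\sigma\colon X\to\{0,\dots,k\}$ and $\varphi\colon X\to\mathbb R$, with $P(\varphi)=0$, such that:
\begin{enumerate}
\item $|\varphi-\psi_j|\le\eps$ on $\{\sigma=j\}$ for $j\ge1$, and $\varphi=\psi_1-2\eps$ on $\{\sigma=0\}$;
\item for each $j\ge1$, some ergodic equilibrium state of $\varphi$ has $\mu(\sigma=j)\ge1-\eps$;
\item every ergodic equilibrium state of $\varphi$ has $\mu(\sigma=j)\ge1-\eps$ for some $j\ge1$.
\end{enumerate}
\end{theorem}

Recode so that the $\psi_j$ are one-site, and fix a gap set $S$ that generates $G$.

\subsection{Construction of the phases}

Phase $j$ will be recognized by the syndetic occurrence of a pattern $w_j$. Conditions of this kind are compatible with gluing, by a packing argument of the type used in \cite{GTWZ}. A pattern $w$ on $K$ \emph{occurs at $t$} in $x$ if $(tx)|_K=w$. Fix an integer $M$ with $\log|A|+2\max_j\|\psi_j\|\le\eps M$.

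\begin{lemma}\label{patterns}
There are finite sets $K_j\ni e$ and $E_j\supset SK_j$ with $|E_j|=M|SK_j|$, and patterns $w_j\in X|_{K_j}$, with the following property. Put $R_j=E_j^{-1}E_j$ and
\[
Q_j=\{x\in X\mid w_j\text{ occurs in $x$ at some }t\in R_j\}.
\]
If $i<j$ and $x\in Q_j$, then $tx\notin Q_i$ for some $t\in R_j$.
\end{lemma}

\begin{proof}
Fix $z\in X$. We choose the data inductively so that $z\notin Q_j$. Put $L=\{e\}\cup\bigcup_{i<j}K_iR_i$, take a large $K_j\supset SL$, and take any $E_j$ as in the statement. The set $K_j\setminus SL$ contains at least $|K_j\setminus SL|/|S|$ pairwise non-adjacent sites. So at least $2^{|K_j\setminus SL|/|S|}$ patterns in $X|_{K_j}$ agree with $z$ on $L$. For large $K_j$ this exceeds $M^2|S|^2|K_j|^2\ge|R_j|$. Hence one of these patterns, $w_j$, occurs in $z$ at no $t\in R_j$.

If $w_j$ occurs at $t$ in $x$, then $tx$ agrees with $z$ on $K_iR_i$. So $tx\notin Q_i$ for $i<j$.
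\end{proof}

Put $X_j^0=\{x\mid gx\in Q_j\text{ for all }g\}$. Take a maximal set $B\subset G$ such that the sets $E_jb$, $b\in B$, are disjoint. Every $R_jg$ meets $B$. By specification, any $x\in X$ can be changed within $SK_jB$ so that $w_j$ occurs at every $b\in B$, and the result lies in $X_j^0$. The set $SK_jB$ has upper density at most $1/M$ along $\{F_n\}$. Thus $X_j^0$ is nonempty, and the pressure of $\psi_j$ on $X_j^0$ equals $-a_j$ for some $a_j\in[0,\eps]$. Fix $x_j\in X_j^0$.

Choose $\ell$ with $SK_jR_j\subset S^\ell$ for all $j$, and put $r=10\ell$. A site $g$ is \emph{$j$-good} for $x$ if $g'x\in Q_j$ for all $g'\in S^\ell g$. This depends only on the restriction of $x$ to $S^{2\ell}g$. By Lemma \ref{patterns}, an $i$-good site and a $j$-good site can be equal or adjacent only if $i=j$. Let $\Bad(x)$ be the set of sites that are $j$-good for no $j$.

\emph{From now on, $C,C_1,C_2,\dots$ denote positive constants that depend only on the data chosen so far.} They do not depend on the parameters $\kappa,\Delta,\lambda,\zeta,\tau,n$ introduced below. The value of $C$ may change from line to line.

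\subsection{Labels and splicing}

Let $\kappa>0$, to be fixed in \eqref{choice}, and let $\Delta\supset S^r$ be given by Lemma \ref{petridis}. Define the \emph{label}
\[
\sigma_x(g)=\begin{cases}0&\text{if }g\in\Delta\Bad(x),\\ j&\text{if $g\notin\Delta\Bad(x)$ and $g$ is $j$-good.}\end{cases}
\]
Then $\sigma_x(g)=\sigma(gx)$ for a locally constant function $\sigma$, and adjacent nonzero labels are equal. If $\sigma_x(g)=j\ge1$, then $S^rg$ contains no bad site, so all its sites are $j$-good.

We adjoin the label to the symbol at each site and regard $X$ as a subshift over $\bA=A\times\{0,\dots,k\}$. This alphabet does not depend on $\Delta$. For $\lambda\in[-\eps,0]^k$ define the one-site potential
\begin{equation}\label{potential}
\varphi=\psi_j+a_j+\lambda_j\ \text{ on }\{\sigma=j\},\ j\ge1,\qquad\varphi=\psi_1-2\eps\ \text{ on }\{\sigma=0\}.
\end{equation}
It satisfies Theorem \ref{coex}(1), and $\|\varphi\|\le C$. From now on weights refer to $\varphi$.

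The next lemma glues two points inside a phase without disturbing any label. Its radius $r$ is independent of $\Delta$, and this is essential.

\begin{lemma}\label{splice}
Let $W,T\subset G$, and suppose that every edge of $\partial W$ has an endpoint in $T$. Let $x,y\in X$ satisfy $\sigma_x=\sigma_y=j\ge1$ on $T$. Then there is $z\in X$ with $\sigma_z=\sigma_y$ on $W$ and $\sigma_z=\sigma_x$ off $W$, such that $z=y$ on $W\setminus S^rT$ and $z=x$ off $W\cup S^rT$.
\end{lemma}

\begin{proof}
Let $d(g)$ be the distance from $g$ to $T$. Write $x^g=y$ for $g\in W$ and $x^g=x$ otherwise. If $d(g)>m$, then $S^mg$ lies on one side of $\partial W$. All sites with $d\le10\ell$ are $j$-good for both $x$ and $y$. We prescribe the $A$-symbols of $z$ in three steps.
\begin{enumerate}
\item If $d(g)>6\ell$, put $z(g)=x^g(g)$.
\item If $3\ell<d(g)\le10\ell$, choose $t\in R_jg$ at which $w_j$ occurs in $x^g$. Put $z=x^g$ on $K_jt\subset S^\ell g$, and call $t$ a marker.
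\item Go through the sites $g$ with $d(g)\le3\ell$ in some order. If $R_jg$ contains no marker yet, make $g$ a marker and prescribe an occurrence of $w_j$ at $g$.
\end{enumerate}
Steps (1) and (2) copy $y$ on a subset of $W$ and $x$ on a subset of its complement. Both subsets lie in $\{d>2\ell\}$, so they are not adjacent. For a new marker $g$ in step (3), the set $SK_jg$ lies in $\{d\le4\ell\}$. It also misses $K_jt$ for every earlier marker $t$, because $E_jg\cap E_jt=\emptyset$. So specification provides $z\in X$ with all the prescribed symbols.

Now $gz\in Q_j$ whenever $d(g)\le10\ell$, so all sites with $d\le9\ell$ are $j$-good for $z$. If $d(g)>9\ell$, then $z=x^g$ on $S^{2\ell}g$. Hence every site $g$ has the same status, bad or $i$-good, for $z$ as for $x^g$. If $b$ is bad for $x$ or for $y$, the connected set $\Delta b$ misses $T$, so it lies on the same side of $\partial W$ as $b$. The statement about labels follows.
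\end{proof}

We say that $z$ is obtained by \emph{splicing $y$ into $x$ on $W$ along $T$}. Every component of $\{\sigma_z\ne j\}$ is a component of $\{\sigma_y\ne j\}$ inside $W$, or a component of $\{\sigma_x\ne j\}$ outside $W$.

\section{Coexistence of the phases}

For $j\ge1$ and $n\ge0$, let $X_j^n$ be the set of $x\in X$ for which every component of $\{\sigma_x\ne j\}$ is finite and has a filling of size at most $n$. These subshifts increase with $n$ and are closed under splicing along sites of label $j$. For $n=0$ the notation agrees with Section 4.1. Let $P_j^n$ be the pressure of $\varphi$ on $X_j^n$, so that $P_j^0=\lambda_j$. For finite $V$ put
\[
Y_j^n(V)=\{x\in X_j^n\mid\sigma_x=j\text{ off }V\},\qquad Z_j^n(V)=Z(V,Y_j^n(V)).
\]

A set $W\in\cW$ is a \emph{$j$-droplet} of $x$ if $\sigma_x=j$ on $SW\setminus W$ and $\sigma_x\ne j$ on the inner boundary of $W$. The inner boundary then has label $0$. The filling of a finite component of $\{\sigma_x\ne j\}$ is a $j$-droplet. An invariant measure $\mu$ is \emph{$(j,n)$-Peierls} if
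\[
\mu(W\text{ is a $j$-droplet})\le e^{-\tau|\partial W|}\quad\text{for all $W\in\cW$ with }|W|\le n.
\]

The constants $C_1,\dots,C_4$ in the next four lemmas depend only on the data of Section 4.1. We may therefore choose $\zeta>0$, then $\tau$ (by Lemma \ref{cutsets}), and finally $\kappa$, so that
\begin{equation}\label{choice}
\begin{gathered}
\zeta\le\frac{\eps}{4k},\qquad C_2\sqrt\zeta\le\frac\eps2,\qquad
\sum_{e\in W\in\cW}|W|^4e^{-\tau|\partial W|}\le\zeta,\\
e^{-\tau}\le\frac{1-e^{-\eps}}2,\qquad\frac{\eps}{4\kappa}\ge C_3+C_4+2\tau.
\end{gathered}
\end{equation}

\subsection{Bounds inside one phase}

\begin{lemma}\label{surface}
If $X_j^n$ has a $(j,n)$-Peierls equilibrium state, then for every finite $V$,
\[
\big|\log Z_j^n(V)-P_j^n|V|\big|\le C_1|\partial V|.
\]
\end{lemma}

\begin{proof}
Let $x$ be distributed according to that state, and let $I$ be the inner boundary of $V$. Let $U$ be the union of the components of $\{\sigma_x\ne j\}$ that meet both $V$ and its complement. Each of these components meets $I$, and its filling is a $j$-droplet of size at most $n$. So $\bE|U|\le|\partial V|$ by \eqref{choice}. We can determine $U$ by testing the sites of $I$ for membership, and then the neighbours of every member found. This takes at most $|I|+|S||U|$ binary questions, so $H(U)\le C|\partial V|$.

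Every edge of $\partial(V\setminus U)$ has an endpoint of label $j$. Otherwise both endpoints would lie in one component of $\{\sigma_x\ne j\}$, and that component would be contained in $U$. These endpoints lie in $S(U\cup I)$. Splicing $x$ into $x_j$ on $V\setminus U$ along them gives $x'\in Y_j^n(V)$, which agrees with $x$ on $V\setminus S^{r+1}(U\cup I)$. We may take $x'|_V$ to be a function of $(x|_V,U)$. By the infimum rule,
\[
P_j^n|V|\le H(x|_V)+\bE\varphi(x|_V)\le H(x'|_V)+\bE\varphi(x'|_V)+C|\partial V|\le\log Z_j^n(V)+C|\partial V|.
\]

For the upper bound apply Lemma \ref{insert} to $f(V)=\log Z_j^n(V)-P_j^n|V|$. We have just proved (1). For (2), splice points of $Y_j^n(V)$ into points of $Y_j^n(V')$ on $V$ along $SV\setminus V$. The results lie in $Y_j^n(V\cup V')$, and the changes are confined to a fixed set of at most $C|\partial V|$ sites. For (3), use $|P_j^n|\le C$ and $Z_j^n(V)\le e^{C|F_m\setminus V|}Z(F_m,X_j^n)$ for $V\subset F_m$.
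\end{proof}

\begin{lemma}\label{increment}
If $n\ge1$ and $X_j^n$ has a $(j,n)$-Peierls equilibrium state, then
\[
0\le P_j^n-P_j^{n-1}\le C_2\sqrt\zeta/n^2.
\]
\end{lemma}

\begin{proof}
Let $x$ be distributed according to that state. Let $U$ be the union of the components of $\{\sigma_x\ne j\}$ whose filling has size exactly $n$. A given site lies in $U$ with probability at most $\zeta/n^4$. Splicing $x_j$ into $x$ on $U$ along $SU\setminus U$ gives $z\in X_j^{n-1}$, equal to $x$ off $S^{r+1}U$. We may take $z|_{F_m}$ to be a function of $x|_{F_m}$ and $F_m\cap S^{r+1}U$.

For $g\in F_m$, the probability that $z(g)\ne x(g)$ is at most $C\zeta/n^4$. Fano's inequality gives $H(x(g)\mid z(g))\le C\sqrt\zeta/n^2$. Hence
\[
P_j^n|F_m|\le H(x|_{F_m})+\bE\varphi(x|_{F_m})\le\log Z(F_m,X_j^{n-1})+C|F_m|\sqrt\zeta/n^2.
\]
Let $m\to\infty$.
\end{proof}

\subsection{The Peierls estimate}

Let $\Omega$ be solid and $u\in X|_\Omega$. A \emph{cluster} of $u$ is a component of the set of sites in $\Omega$ with a given label. We partition $\Omega$ into \emph{pieces} as follows.

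Fix an enumeration of $G$, and let $\Omega'$ be the part of $\Omega$ not yet removed. Take the first site $v$ of the inner boundary of $\Omega'$, and let $j$ be its label. If $j=0$, remove the cluster of $v$. If $j\ge1$, remove the filling of that cluster. Call the removed set a \emph{$j$-piece}, and repeat.

Inductively, $\Omega'$ is solid and is a union of clusters. Indeed, solidity ensures that the filling lies in $\Omega'$. A cluster meeting a hole lies in that hole. Finally, each piece is connected and is adjacent to the complement of $\Omega'$. For $j\ge1$, the inner boundary of a $j$-piece has label $j$, and the holes of its defining cluster are $j$-droplets.

Let $O(u)$ be the union of the $0$-pieces, and let $b(u)$ be the sum of $|\partial U|$ over all pieces $U$. We claim that
\begin{align}
|\partial\Omega|\le b(u)&\le2\kappa|O(u)|&&\text{if $\Omega$ is a droplet of a point extending $u$},\label{b1}\\
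b(u)&\le2\kappa|O(u)|+c_\Delta|\partial\Omega|&&\text{in general},\label{b2}
\end{align}
where $c_\Delta$ may depend on $\Delta$.

Adjacent nonzero labels are equal, so every edge between two pieces has an endpoint in a $0$-piece. If $\Omega$ is a droplet, the same is true of every edge of $\partial\Omega$. In that case each $0$-piece $N$ is a whole component of $\Delta\Bad(x)$. Since $\Delta$ is connected, $N$ is a union of translates of $\Delta$, and Lemma \ref{petridis} gives $|\partial N|\le\kappa|N|$. This proves \eqref{b1}.

In general, let $N'$ be the union of the translates of $\Delta$ contained in $N$. Then $|\partial N|\le\kappa|N|+|S||N\setminus N'|$. The disjoint sets $N\setminus N'$ lie in $\{g\in\Omega\mid\Delta\Delta^{-1}g\not\subset\Omega\}$, whose size is at most a constant depending on $\Delta$ times $|\partial\Omega|$. This proves \eqref{b2}.

Say that \emph{stability holds at level $n$} if
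\[
|\log Z_j^n(V)|\le(C_1+1)|\partial V|\quad\text{for all $j\ge1$ and all $V$ with }|V|\le n+1.
\]

\begin{lemma}\label{peel}
Suppose stability holds at level $n$, and $\Omega$ is solid with $|\Omega|\le n+1$. Then
\[
\sum_{u\in X|_\Omega}\exp\big(\varphi(u)+\eps|O(u)|-(C_3+\tau)b(u)\big)\le1.
\]
\end{lemma}

\begin{proof}
Fix the sequence of pieces and their labels. Let $U$ be a $j$-piece with $j\ge1$, and let $x$ extend $u$. Splice $x$ into $x_j$ on $U$ along the inner boundary of $U$. The result lies in $Y_j^n(U)$, since each component of its set $\{\sigma\ne j\}$ lies in a hole, and the holes are solid sets of size at most $n$. So the possible restrictions $u|_U$ have total weight at most $e^{C|\partial U|}Z_j^n(U)\le e^{C_3|\partial U|}$. For a $0$-piece $U$, inequality \eqref{free} for $\psi_1$ bounds the total weight by $e^{-2\eps|U|+C_3|\partial U|}$.

The sum in the lemma is therefore at most the sum, over sequences of labelled pieces, of the product of the factors
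\[
\omega(U,j)=e^{-\tau|\partial U|}\quad(j\ge1),\qquad\omega(U,0)=e^{-\eps|U|-\tau|\partial U|}.
\]
The site $v$ used at each step is determined by the earlier pieces. By induction on $|\Omega'|$, it suffices to show that the factors of all labelled pieces containing a given site sum to at most $1$.

The labels $j\ge1$ contribute at most $k\zeta\le1/2$. For the label $0$, put $q=e^{-\eps}$. By \eqref{choice},
\[
\omega(U,0)\le\tfrac12\,q^{|U|}(1-q)^{|SU\setminus U|}.
\]
This is half the probability that $U$ is the open cluster of $v$ in site percolation with parameter $q$. So the label $0$ contributes at most $1/2$.
\end{proof}

\begin{lemma}\label{peierls}
Suppose stability holds at level $n$. Let $j\ge1$, and let $Y=X$ or $Y=X_j^{n+1}$. Then every equilibrium state of $\varphi$ on $Y$ is $(j,n+1)$-Peierls.
\end{lemma}

\begin{proof}
Let $W\in\cW$ with $|W|\le n+1$, and let $E$ be the event that $W$ is a $j$-droplet. By Lemma \ref{peel}, \eqref{b1} and \eqref{choice},
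\[
Z(W,E)\le\exp\Big(-\Big(\frac\eps{2\kappa}-C_3-\tau\Big)|\partial W|\Big)\le e^{-(C_4+\tau)|\partial W|}.
\]
Put $T=SW\setminus W$ and $V=W\cup S^rT$. Then $V$ determines $E$, and $|V\setminus W|\le C|\partial W|$. Fix a finite $\Lambda\supset V$ and a pattern on $\Lambda\setminus V$ that extends to some $x\in Y\cap E$. The completions of this pattern on $V$ that lie in $E$ have total weight at most $e^{C|\partial W|}Z(W,E)$.

On the other hand, we can splice each point of $Y_j^n(W)$ into $x$ on $W$ along $T$. This gives points of $Y$ with the same pattern on $\Lambda\setminus V$. So all completions together have weight at least $e^{-C|\partial W|}Z_j^n(W)$, which is at least $e^{-C|\partial W|}$ by stability.

With $C_4$ the sum of the constants in these two bounds, the conditional probability of $E$ is at most $e^{-\tau|\partial W|}$. Apply Lemma \ref{compare}.
\end{proof}

\subsection{Choice of $\lambda$}

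Each $P_j^n$ is continuous in $\lambda$ and nondecreasing in $n$. So
\[
\Theta_j(\lambda)=\sum_{m\ge1}\min\Big\{P_j^m-P_j^{m-1},\ \frac{\eps}{m(m+1)}\Big\}
\]
is continuous, with values in $[0,\eps]$. By Brouwer's theorem there is $\lambda\in[-\eps,0]^k$ with $\lambda_j=-\Theta_j(\lambda)$ for all $j$. We fix this $\lambda$.

\begin{proposition}\label{induction}
For all $n\ge0$ and $j\ge1$, every equilibrium state on $X_j^n$ is $(j,n)$-Peierls, and $-\eps/(n+1)\le P_j^n\le0$. Stability holds at every level.
\end{proposition}

\begin{proof}
The first two assertions are clear for $n=0$. Suppose they hold up to $n$. For $0<|V|\le n+1$ we have $|P_j^n||V|\le\eps\le|\partial V|$. So Lemma \ref{surface} gives stability at level $n$. By Lemma \ref{peierls}, the equilibrium states on $X_j^{n+1}$ are $(j,n+1)$-Peierls.

Lemma \ref{increment} and \eqref{choice} now show that, for every $m\le n+1$, the $m$-th term of $\Theta_j$ equals $P_j^m-P_j^{m-1}$. Since $P_j^0=\lambda_j=-\Theta_j(\lambda)$, the number $-P_j^{n+1}$ is the sum of the terms with $m>n+1$. This sum lies in $[0,\eps/(n+2)]$.
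\end{proof}

\noindent\emph{Proof of Theorem \ref{coex}:} Lemma \ref{peel} now applies to every solid $\Omega$. Together with \eqref{b2} and \eqref{choice} it gives
\[
\sum_{u\in X|_\Omega}e^{\varphi(u)+\eps|O(u)|/2}\le e^{c|\partial\Omega|},
\]
with $c$ independent of $\Omega$. So every $\mu\in M(X,G)$ satisfies
\begin{equation}\label{final}
|\Omega|\Big(h_\mu+\int\varphi\,d\mu\Big)+\frac\eps2\,\bE_\mu|O|\le c|\partial\Omega|.
\end{equation}
Filling the sets of Lemma \ref{petridis} gives solid sets with $|\partial\Omega|/|\Omega|\to0$. Thus $P(\varphi)\le0$. Since $P_j^n\to0$, we get $P(\varphi)=0$.

An equilibrium state on $X_j^n$ gives $\{\sigma\ne j\}$ measure at most $\zeta$, because every site with label other than $j$ lies in a $j$-droplet of size at most $n$. Any weak$^*$ limit point of these states satisfies the same bound. By upper semicontinuity of entropy, it is an equilibrium state on $X$. One of its ergodic components proves (2).

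For (3), let $\mu$ be an ergodic equilibrium state on $X$. By Lemma \ref{peierls}, a given site lies in some droplet with probability at most $k\zeta$. By \eqref{final} and \eqref{b2}, both $\bE_\mu|O|$ and $\bE_\mu b$ are $o(|\Omega|)$ along our solid sets.

A site that lies in no droplet has the label of its piece. Averaging over $\Omega$ gives $\mu(\sigma=0)\le k\zeta$. Next, let $s\in G$ have word length $L$. For all but at most $L\,b(u)$ sites $g\in\Omega$, the sites $g$ and $sg$ lie in the same piece. Averaging again gives
\[
\mu\{x\mid\sigma(x)\ne\sigma(sx)\}\le2k\zeta\quad\text{for every }s\in G.
\]
Average this over $s\in F_n$. The mean ergodic theorem yields $\sum_{i=0}^k\mu(\sigma=i)^2\ge1-2k\zeta$. So some label has probability at least $1-2k\zeta\ge1-\eps$, and that label is not $0$. \hfill$\square$

\subsection{Table of symbols}

The parameters are listed in the order in which they are chosen.

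\begin{center}
\begin{tabular}{|c|l|}
\hline
$w_j,\ Q_j$ & the pattern and the clopen set that define phase $j$\\
$r$ & the splicing radius; all constants $C$ are now determined\\
$\zeta,\ \tau$ & the bound on the density of droplets, and the Peierls constant\\
$\kappa,\ \Delta$ & the boundary ratio, and the set used to thicken bad sites\\
$\lambda$ & the fields that make all the pressures $P_j^n$ tend to $0$\\
\hline
\end{tabular}
\end{center}

\section{Proofs of the main theorems}

\noindent\emph{Proof of Theorem \ref{main2}:} Assume $\eps<1$ and fix $j$. The set
\[
\mathcal K=\{(\mu,t)\mid\mu\in M(X,G),\ -1\le t\le h_\mu\}
\]
is compact and convex, and $(\nu_j,h_{\nu_j})$ is an extreme point. Let $\mathcal K'$ be the compact subset on which $D(\mu,\nu_j)\ge\eps$ or $|t-h_{\nu_j}|\ge\eps$. By Milman's theorem, $(\nu_j,h_{\nu_j})$ is not in the closed convex hull of $\mathcal K'$. So there are $f\in C(X)$ and $\beta\in\mathbb R$ with
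\[
\int f\,d\nu_j+\beta h_{\nu_j}>\max_{\mathcal K'}\Big(\int f\,d\mu+\beta t\Big).
\]
Since $(\nu_j,-1)\in\mathcal K'$, we have $\beta>0$. We may assume that $\beta=1$ and that $f$ is locally constant. Put $\psi_j=f-P(f)$. Then there is $\gamma>0$ such that every $\mu$ with $h_\mu+\int\psi_j\,d\mu>-\gamma$ is $\eps$-close to $\nu_j$. Take the same $\gamma$ for all $j$.

Apply Theorem \ref{coex} with a small $\eps'$ in place of $\eps$. An equilibrium state of $\varphi$ with $\mu(\sigma=j)\ge1-\eps'$ satisfies
\[
h_\mu+\int\psi_j\,d\mu=\int(\psi_j-\varphi)\,d\mu\ge-\eps'\big(3+2\max_i\|\psi_i\|\big)>-\gamma.
\]
Parts (2) and (3) of that theorem finish the proof. \hfill$\square$

\begin{corollary}\label{flat}
Under the hypotheses of Theorem \ref{main2}, there are a locally constant $\varphi$ and a nonempty open interval $J\subset I_\varphi$ such that $\cH_\varphi$ is affine on $J$ and no $\alpha\in J$ is ergodically attained.
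\end{corollary}

\begin{proof}
Let $\nu_2$ be an ergodic measure of maximal entropy. The construction of Section 4.1 with $k=2$ gives disjoint nonempty subshifts $X_1^0$ and $X_2^0$. Let $\nu_1$ be an ergodic measure on $X_1^0$. It does not have full support, so $h_{\nu_1}<h_{\nu_2}$ by Theorem \ref{gibbs}.

Apply Theorem \ref{main2} with $\eps=(h_{\nu_2}-h_{\nu_1})/5$, and let $h^*=(h_{\nu_1}+h_{\nu_2})/2$. Every number in $(h^*-\eps,h^*+\eps)$ is the entropy of a convex combination of two equilibrium states of $\varphi$. None is the entropy of an ergodic equilibrium state. Let $J$ be the set of $\alpha$ with $|P(\varphi)-\alpha-h^*|<\eps$. On $J$ we have $\cH_\varphi(\alpha)=P(\varphi)-\alpha$, and any measure attaining this value is an equilibrium state.
\end{proof}

We now pass to arbitrary $G$. Let $\Gamma$ be a subgroup containing a gap set of $X$ and the coordinates on which a locally constant function $\varphi$ depends. Then $X_\Gamma=X|_\Gamma$ is a $\Gamma$-subshift with specification. Distinct cosets $\Gamma g$ are not adjacent, so $X$ consists of all $x$ such that $(gx)|_\Gamma\in X_\Gamma$ for every $g$.

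For $\mu\in M(X,G)$, let $\mu_\Gamma$ be its image on $X_\Gamma$. For $\nu\in M(X_\Gamma,\Gamma)$, let $\hat\nu\in M(X,G)$ be obtained by placing independent copies of $\nu$ on the cosets $\Gamma g$.

\begin{lemma}\label{coinduce}
The maps $\mu\mapsto\mu_\Gamma$ and $\nu\mapsto\hat\nu$ preserve the integral of $\varphi$, and $h_{\mu_\Gamma}\ge h_\mu$ and $h_{\hat\nu}=h_\nu$. Hence $\varphi$ has the same pressure and spectrum on $X$ and on $X_\Gamma$, and both maps preserve equilibrium states. If $\Gamma$ is finitely generated and $G$ is not, then $\hat\nu$ is ergodic for every $\nu$.
\end{lemma}

\begin{proof}
The entropy statements follow from the infimum rule, since the Shannon entropy of $\hat\nu$ is additive over cosets. For the last statement, let $V$ be finite and choose $g$ outside the subgroup generated by $\Gamma$ and $V$. Then $x|_V$ and $x|_{Vg}$ are independent under $\hat\nu$. Approximating an invariant set by an event on $V$ shows that its measure equals the square of its measure.
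\end{proof}

\noindent\emph{Proof of Theorem \ref{main1}:} (1) Let $\mu$ and $\mu'$ be equilibrium states of $\varphi$. By Lemma \ref{coinduce} and Proposition \ref{cyclic}, $\mu_\Gamma=\mu'_\Gamma$ for every sufficiently large finitely generated $\Gamma$. So $\mu=\mu'$.

(2) It suffices to approximate a locally constant $\psi$. Choose a finitely generated $\Gamma$ as above for $\psi$ that is not virtually cyclic, taking $\Gamma=G$ if $G$ is finitely generated. Apply Theorem \ref{coex} on $X_\Gamma$ with every $\psi_j$ equal to $\psi-P(\psi)$. The function $\varphi+P(\psi)$ is within $2\eps$ of $\psi$. It has $k$ ergodic equilibrium states, which are distinct because $\eps<1/2$. If $\Gamma\ne G$, Lemma \ref{coinduce} lifts them to $k$ distinct ergodic equilibrium states on $X$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{main3}(2):} If $G$ is locally virtually cyclic, apply Lemma \ref{coinduce} and Proposition \ref{cyclic}. Otherwise, Corollary \ref{flat} and Lemma \ref{coinduce} give a spectrum that is affine on an interval. By Theorem \ref{main3}(1) it is not affine on all of $(\alpha_-,\alpha_+)$, so it is not analytic. \hfill$\square$

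\medskip
\noindent\emph{Proof of Theorem \ref{main4}:} Suppose $G$ is not finitely generated. Take a finitely generated $\Gamma$ as above and a measure $\nu$ on $X_\Gamma$ attaining $\cH_\varphi(\alpha)$. Then $\hat\nu$ is ergodic and also attains it.

Suppose $G$ is virtually cyclic, and let $\mu$ attain $\cH_\varphi(\alpha)$. If $\alpha$ is an interior point of $I_\varphi$, then $\mu$ is the unique equilibrium state of some $\beta\varphi$, so it is ergodic. If $\alpha$ is an endpoint, almost every ergodic component of $\mu$ has integral $\alpha$ and attains $\cH_\varphi(\alpha)$.

The remaining case is Corollary \ref{flat}. \hfill$\square$

\section{Appendix}

The following is essentially known. We include the reduction to $\mathbb Z$ for completeness.

\begin{proposition}\label{cyclic}
Let $\Gamma$ be finite or virtually $\mathbb Z$, let $X$ be a $\Gamma$-subshift with specification, and let $\varphi$ be locally constant. Then $\varphi$ has a unique equilibrium state, and $\cH_\varphi$ is real analytic on $(\alpha_-,\alpha_+)$.
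\end{proposition}

\begin{proof}
Put $p(\beta)=P(\beta\varphi)$. For the second assertion it suffices to show that $p$ is analytic, with $p''>0$ when $\alpha_-<\alpha_+$. Indeed, $p'$ is then an analytic diffeomorphism onto $(\alpha_-,\alpha_+)$, and $\cH_\varphi(p'(\beta))=p(\beta)-\beta p'(\beta)$.

If $\Gamma$ is finite, then $p(\beta)=|\Gamma|^{-1}\log\sum_xe^{\beta\varphi(\Gamma,x)}$ and all the claims are elementary.

Otherwise write $\Gamma=\bigsqcup_{t\in T}t\langle a\rangle$, with $T$ finite and $a$ of infinite order. The map $x\mapsto(x|_{Ta^n})_{n\in\mathbb Z}$ conjugates $a$ to a $\mathbb Z$-subshift with specification. The sets $T\{e,a,\dots,a^{n-1}\}$ form a F{\o}lner sequence. So passing to the potential $\varphi(T,\cdot)$ multiplies pressures, and the entropies and integrals of $\Gamma$-invariant measures, by $|T|$. In particular, an equilibrium state for $\Gamma$ is one for $\mathbb Z$. By \cite[Theorem 1.1]{Cli}, a H\"older potential on a $\mathbb Z$-subshift with specification has a unique equilibrium state, and the pressure is analytic along lines of such potentials.

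It remains to prove $p''>0$. Recode so that the potential is one-site. By \cite{Ber} there is a synchronizing word $s$, meaning that $vsv'$ is admissible whenever $vs$ and $sv'$ are. Since $\alpha_-<\alpha_+$, specification gives admissible words $sus$ and $su's$ of the same length with different sums of the potential.

Divide $[1,n]$ into windows of this length, and weight the admissible words of length $n$ at inverse temperature $\beta$. By specification, each window shows $sus$ with probability bounded below, locally uniformly in $\beta$. Condition on the set of windows that show one of the two words, and on all other symbols. The choices between the two words are then independent. So the sum of the potential has variance at least $cn$, locally uniformly in $\beta$. This variance is the second derivative of the logarithm of the partition function. Hence the limit $p$ is locally strongly convex, and $p''>0$.
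\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} A. Bertrand, Specification, synchronisation, average length, Lecture Notes in Comput. Sci. 311 (1988), 86--95.
\bibitem{Bow} R. Bowen, Some systems with unique equilibrium states, Math. Systems Theory 8 (1974), 193--202.
\bibitem{BKL} J. Bricmont, K. Kuroda and J. L. Lebowitz, First order phase transitions in lattice and continuous systems: extension of Pirogov--Sinai theory, Comm. Math. Phys. 101 (1985), 501--538.
\bibitem{BS} R. Burton and J. E. Steif, Non-uniqueness of measures of maximal entropy for subshifts of finite type, Ergodic Theory Dynam. Systems 14 (1994), 213--235.
\bibitem{CHP} S. Cannon, T. Helmuth and W. Perkins, Pirogov--Sinai theory beyond lattices, arXiv:2411.07809.
\bibitem{CL} N.-P. Chung and H. Li, Homoclinic groups, IE groups, and expansive algebraic actions, Invent. Math. 199 (2015), 805--858.
\bibitem{Cli} V. Climenhaga, Specification and towers in shift spaces, Comm. Math. Phys. 364 (2018), 441--504.
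\bibitem{DR} D. Dereudre and C. Renaud-Chan, First-order phase transition for Gibbs point processes with saturated interactions, arXiv:2602.11078.
\bibitem{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, Shearer's inequality and infimum rule for Shannon entropy and topological entropy, arXiv:1502.07459.
\bibitem{DGRSY} H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo and A. Yadin, Existence of phase transition for percolation using the Gaussian free field, Duke Math. J. 169 (2020), 3539--3563.
\bibitem{EST} P. Easo, F. Severo and V. Tassion, Counting minimal cutsets and $p_c<1$, arXiv:2412.04539.
\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, Bernoulli disjointness, Duke Math. J. 170 (2021), 615--651.
\bibitem{GR} R. B. Griffiths and D. Ruelle, Strict convexity (``continuity'') of the pressure in lattice systems, Comm. Math. Phys. 23 (1971), 169--175.
\bibitem{HLT} X. Hou, W. Lin and X. Tian, Complete realization of multifractal entropy spectra and pressure functions, arXiv:2605.20617.
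\bibitem{Isr} R. B. Israel, Convexity in the Theory of Lattice Gases, Princeton University Press, 1979.
\bibitem{IP} R. B. Israel and R. R. Phelps, Some convexity questions arising in statistical mechanics, Math. Scand. 54 (1984), 133--156.
\bibitem{LMP} J. L. Lebowitz, A. Mazel and E. Presutti, Liquid--vapor phase transitions for systems with finite-range interactions, J. Stat. Phys. 94 (1999), 955--1025.
\bibitem{MO} J. Moulin Ollagnier, Ergodic Theory and Statistical Mechanics, Lecture Notes in Math. 1115, Springer, 1985.
\bibitem{Pet} G. Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012), 721--733.
\bibitem{PfS} C.-E. Pfister and W. G. Sullivan, Weak Gibbs and equilibrium measures for shift spaces, arXiv:1901.11488.
\bibitem{PS} S. A. Pirogov and Ya. G. Sinai, Phase diagrams of classical lattice systems, Theoret. Math. Phys. 25 (1975), 1185--1192.
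\bibitem{RTZ} X. Ren, X. Tian and Y. Zhou, On the topological entropy of saturated sets for amenable group actions, J. Dynam. Differential Equations 35 (2023).
\bibitem{Sok} A. D. Sokal, More surprises in the general theory of lattice systems, Comm. Math. Phys. 86 (1982), 327--336.
\bibitem{Zah} M. Zahradn\'ik, An alternate version of Pirogov--Sinai theory, Comm. Math. Phys. 93 (1984), 559--581.
\end{thebibliography}

\end{document}
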